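\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}

\title{The $p$-Laplacian equation in thin plates:\\ Which limit problems occur}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the limit equations that a periodic profile $g$ can produce for the Neumann $p$-Laplacian in the thin plates $\{x\in\omega\subset\R^2,\ 0<x_3<\eps g(x/\eps^\alpha)\}$. For $1<p\le2$ the limit operator is always a superposition of one-dimensional $p$-Laplacians: its energy density is $\int_{S^1}|\theta\cdot\xi|^p\,d\mu(\theta)$ with $\mu\ge0$. For $p>2$ the dual density has this form, with exponent $p'$. Conversely, up to a constant factor, every such density is a limit of effective densities, in each of the regimes $\alpha<1$, $\alpha=1$ and $\alpha>1$. The same class gives the closure under homogenization of the planar energies $\int a(x)|\nabla u|^p$. The proof rests on a theorem about normed spaces: for $1<p\le2$, every two-dimensional subspace of a quotient of $L^p$ embeds isometrically in $L^p$. The description fails over a three-dimensional base.
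\end{abstract}

\noindent\emph{Keywords:} $p$-Laplacian, Thin domains, Oscillatory boundary, Homogenization, $G$-closure, Isometric embeddings.\\
2020 \emph{Mathematics Subject Classification.} 35B27, 35J92, 49J45, 46B04.

\section{Introduction}

Fix a bounded Lipschitz domain $\omega\subset\R^n$, a number $\alpha>0$ and a positive $\Z^n$-periodic function $g$. In the thin domains
\[
R^\eps=\left\{(x,x_{n+1}):\ x\in\omega,\ 0<x_{n+1}<\eps\, g\!\left(x/\eps^\alpha\right)\right\}
\]
we pose the Neumann problem
\begin{equation}\label{problem}
-\Delta_pu_\eps+|u_\eps|^{p-2}u_\eps=f\ \text{ in }R^\eps,\qquad |\nabla u_\eps|^{p-2}\partial_\nu u_\eps=0\ \text{ on }\partial R^\eps ,
\end{equation}
where $1<p<\infty$, $p'=p/(p-1)$ and $f=f(x)\in L^{p'}(\omega)$. As $\eps\to0$, the solutions converge to the minimizer of
\begin{equation}\label{limit}
\int_\omega\Big(\frac1pW(\nabla u)+\frac1p|u|^p-fu\Big)dx .
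\end{equation}
The effective density $W=W_g^\lambda$ is computed on the cell $Y^*=\{(y,\tau)\in\T^n\times\R:0<\tau<g(y)\}$, where $\T^n=\R^n/\Z^n$:
\begin{equation}\label{cell}
W_g^\lambda(\xi)=\inf_{\phi\in W^{1,p}(Y^*)}\frac1{|Y^*|}\int_{Y^*}\big(|\xi+\nabla_y\phi|^2+\lambda^2|\partial_\tau\phi|^2\big)^{p/2}\,dy\,d\tau .
\end{equation}
Here $\lambda=\infty$ for weak oscillations ($\alpha<1$), $\lambda=1$ for resonant ones ($\alpha=1$), and $\lambda=0$ for strong ones ($\alpha>1$). The value $\lambda=\infty$ stands for the constraint $\partial_\tau\phi=0$.

For $n=1$, Arrieta, Nakasato and Pereira \cite{ANP} showed that the limit is a one-dimensional $p$-Laplacian, $W(\xi)=q|\xi|^p$, and found $q$ in the three regimes. In that dimension the roughness can only change a constant. For a plate, $n=2$, it changes the operator itself as soon as $p\ne2$, and \eqref{cell} gives no evident information on the outcome. Our question is which operators can appear.

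For $1<p\le2$ we show that, for every $g$ and every $\alpha$, there is a nonnegative measure $\mu$ on the unit circle with
\begin{equation}\label{rep1}
W(\xi)=\int_{S^1}|\theta\cdot\xi|^p\,d\mu(\theta).
\end{equation}
The limit equation is therefore
\[
-\int_{S^1}\partial_\theta\big(|\partial_\theta u|^{p-2}\partial_\theta u\big)\,d\mu(\theta)+|u|^{p-2}u=f,\qquad \partial_\theta=\theta\cdot\nabla .
\]
Whatever its roughness, the plate behaves like straight fibres placed in parallel, and the constant $q$ of \cite{ANP} is replaced by a measure.

For $p>2$ formula \eqref{rep1} is false in general, and the structure appears in the inverse law. There is a nonnegative measure $\nu$ such that the limit equation reads
\begin{equation}\label{rep2}
-\operatorname{div}\sigma+|u|^{p-2}u=f,\qquad \nabla u=\int_{S^1}|\theta\cdot\sigma|^{p'-2}(\theta\cdot\sigma)\,\theta\,d\nu(\theta).
\end{equation}
The plate now behaves like straight resistive layers placed in series.

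Finally, there is no other restriction on the shape of the operator. Every density of the type just described with $W(\xi)\le\min\{1/2,2^{-p/2}\}|\xi|^p$ is a limit of effective densities, and the same profiles serve for all $\alpha$. Hence, up to closure and a constant factor, the three regimes produce the same equations. The precise statements are Theorem \ref{thm:sing} for $p\le2$ and Theorem \ref{thm:deg} for $p>2$. Theorem \ref{thm:nonper} removes periodicity for the planar energies $\int a(x)|\nabla u|^p$, and Theorem \ref{thm:3d} shows that the description fails for $n=3$. We do not determine the exact normalization between the bound above and the trivial bound $W(\xi)\le|\xi|^p$, nor the closure under a prescribed bound on $\sup g/\inf g$.

Let us place these results in the literature. Dimension reduction for Neumann problems was developed by Hale and Raugel \cite{HR}. Oscillating profiles are treated in \cite{ACPS,AV} for the Laplacian, in \cite{ANP,NP} for the $p$-Laplacian, and in \cite{BFF,AB} for general energies by $\Gamma$-convergence. These works derive the limit problem from a given geometry.

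The set of all limits is known in the linear theory. Marino and Spagnolo \cite{MS} proved that scalar coefficients generate every symmetric elliptic operator, and Camar-Eddine and Seppecher \cite{CS} found the nonlocal limits in dimension three. For length and perimeter functionals every symmetric convex integrand is reached \cite{BBF,AI}. For $1<p<\infty$, $p\ne2$, some necessary conditions are available, such as the contraction inequalities of \cite{KS}, and the poorly understood structure of the homogenized operator is a recognized obstacle in quantitative homogenization and regularity \cite{CG,KoS}. We know of no earlier description of the planar effective densities for any such $p$.

The main step is Theorem \ref{thm:quot}: for $1<p\le2$, the property that every two-dimensional subspace embeds isometrically in $L^p$ passes from a normed space to its quotients. For $p=1$ this is contained in the classical fact that every normed plane embeds in $L^1$ \cite{He,Li}. The closest result we know is Hein\"avaara's theorem \cite{Hei} that two-dimensional subspaces of Schatten classes embed in $L^p$. Our argument is as follows. The measure in \eqref{rep1} is recovered from $W$ by a nonlocal operator of order $p+1$, whose kernel is negative when $1<p<2$. Linearizing the cell minimizer at one direction gives a function of the form \eqref{rep1} that touches $W$ from above to fourth order. The sign of the kernel then forces $\mu$ to be nonnegative in the corresponding direction.

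Section \ref{sec:basic} collects notation and auxiliary results. Sections \ref{sec:sing} and \ref{sec:deg} deal with the singular and the degenerate case. Non-periodic coefficients are considered in Section \ref{sec:nonper}, and three-dimensional bases in Section \ref{sec:3d}.

\section{Notations and Basic Facts}\label{sec:basic}

A \emph{profile} is a function that satisfies the following hypothesis, modelled on that of \cite{ANP}.

\medskip
$(\mathbf{H_g})$ \emph{$g:\R^n\to\R$ is $\Z^n$-periodic and lower semicontinuous, and $0<g_0\le g\le g_1<\infty$.}
\medskip

All vector spaces are real. A \emph{density} is a function $W=\|\cdot\|^p$, where $\|\cdot\|$ is a norm on $\R^n$. Its \emph{dual} is $W^\circ=\|\cdot\|_*^{p'}$, so that
\begin{equation}\label{young}
W(\xi)=\max_{\sigma\in\R^n}\{p\,\sigma\cdot\xi-(p-1)W^\circ(\sigma)\}.
\end{equation}
Convergence of such functions means pointwise convergence, which by convexity is locally uniform. If densities converge to a density, so do their duals.

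\begin{definition}
A \emph{relaxed $p$-energy} on $\R^n$ is a function of the form
\begin{equation}\label{relaxed}
W(\xi)=\inf_{Z\in N}\int|L\xi+Z|^p\,dm ,
\end{equation}
where $m$ is a measure, $L:\R^n\to L^p(m;\R^d)$ is linear and $N$ is a linear subspace of $L^p(m;\R^d)$.
\end{definition}

\begin{lemma}\label{lem:dual}
If \eqref{relaxed} is a density, then
\[
W^\circ(\sigma)=\min\Big\{\int|J|^{p'}dm:\ J\in N^\perp,\ L^*J=\sigma\Big\}.
\]
In particular $W^\circ$ is a relaxed $p'$-energy.
\end{lemma}
\begin{proof}
The functional $L\xi+Z\mapsto\sigma\cdot\xi$ is well defined on $L(\R^n)+N$ and has norm $\|\sigma\|_*$. The admissible fields $J$ are its extensions to $L^p$, so the formula follows from the Hahn--Banach theorem. To put it in the form \eqref{relaxed}, take a linear right inverse of $L^*:N^\perp\to\R^n$ and the subspace $N^\perp\cap\ker L^*$.
\end{proof}

For each $\lambda\in[0,\infty]$, the function $W_g^\lambda$ is a relaxed $p$-energy. It is nondecreasing in $\lambda$. Jensen's inequality on the slab $\T^n\times(0,g_0)$ and the choice $\phi=0$ give
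\[
g_0|Y^*|^{-1}|\xi|^p\le W_g^\lambda(\xi)\le|\xi|^p ,
\]
so $W_g^\lambda$ is a density. Moreover $W_g^\lambda\uparrow W_g^\infty$ as $\lambda\to\infty$. Indeed, almost minimizers with zero mean on the slab are bounded in $W^{1,p}(Y^*)$, and their weak limits satisfy $\partial_\tau\phi=0$.

The next result is of a well-known type \cite{ANP,BFF,AB}. We include a short proof that covers $(\mathbf{H_g})$.

\begin{proposition}
Let $u_\eps$ solve \eqref{problem}, and let $u\in W^{1,p}(\omega)$ minimize \eqref{limit} with $W=W_g^\lambda$, where $\lambda=\infty,1,0$ for $\alpha<1$, $\alpha=1$, $\alpha>1$ respectively. Then $\eps^{-1}\int_{R^\eps}|u_\eps-u|^p\to0$.
\end{proposition}
\begin{proof}
Let $m_\eps$ be Lebesgue measure on $R^\eps$ divided by $\eps|Y^*|$. For a function $H$ on $Y^*$, write $\langle H\rangle$ for its mean and $H^\eps=H(x/\eps^\alpha,x_{n+1}/\eps)$. By the weak convergence of periodic functions, $\int hH^\eps\,dm_\eps\to\langle H\rangle\int_\omega h$ whenever $h=h(x)$ and $H$ lie in conjugate Lebesgue spaces.

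The function $u_\eps$ minimizes $\int(\frac1p|\nabla v|^p+\frac1p|v|^p-fv)\,dm_\eps$. Its vertical mean over $(0,\eps g_0)$ is bounded in $W^{1,p}(\omega)$ and differs from $u_\eps$ by $O(\eps)$ in $L^p(m_\eps)$. Along a subsequence, therefore, $\|u_\eps-\tilde u\|_{L^p(m_\eps)}\to0$ for some $\tilde u\in W^{1,p}(\omega)$, and the terms of order zero converge. The two bounds below show that $\tilde u=u$.

\emph{Lower bound.} Take $\lambda'=\lambda$ if $\alpha\ge1$, and any finite $\lambda'$ if $\alpha<1$. Put $V=W_g^{\lambda'}$. Given $\sigma$, Lemma \ref{lem:dual} provides a field $J=(J',J_\tau)$ on $Y^*$, orthogonal to all fields $(\nabla_y\phi,\lambda'\partial_\tau\phi)$, with $\langle J'\rangle=\sigma$ and $\langle|J|^{p'}\rangle=V^\circ(\sigma)$. Set $J_\eps=(J',\lambda'\eps^{1-\alpha}J_\tau)^\eps$. Then $|J_\eps|\le|J|^\eps$ for small $\eps$. For $0\le\varphi\in C_c^\infty(\omega)$, rescaling $\varphi u_\eps$ and summing its lattice translates shows that $\int J_\eps\cdot\nabla(\varphi u_\eps)\,dm_\eps=0$. Young's inequality now gives
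\[
\liminf\int\varphi|\nabla u_\eps|^p\,dm_\eps\ge\int_\omega\varphi\,\big(p\,\sigma\cdot\nabla\tilde u-(p-1)V^\circ(\sigma)\big).
\]
We add these inequalities over finite families $(\varphi_l,\sigma_l)$ with $\sum\varphi_l\le1$ and use \eqref{young}. If $\alpha<1$ we then let $\lambda'\to\infty$. The result is $\liminf\int|\nabla u_\eps|^pdm_\eps\ge\int_\omega W(\nabla\tilde u)$.

\emph{Upper bound.} Let $v\in C^\infty(\overline\omega)$ and $\eta>0$. Take a fine smooth partition of unity $(\varphi_l)$ on $\overline\omega$, a value $\xi_l$ of $\nabla v$ on the support of $\varphi_l$, and an almost minimizer $\phi_l$ of \eqref{cell} for $\xi_l$. By convexity, $v_\eps=v+\eps^\alpha\sum\varphi_l\phi_l^\eps$ satisfies $\limsup\int|\nabla v_\eps|^pdm_\eps\le\int_\omega W(\nabla v)+\eta$. Also $\|v_\eps-v\|_{L^p(m_\eps)}\to0$.
\end{proof}

Our profiles will be obtained by thickening graphs, as in the theory of reticulated structures \cite{CSJP}.

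\begin{definition}
A \emph{network} is a $\Z^n$-invariant family of segments $e=[e^-,e^+]\subset\R^n$, finite modulo $\Z^n$, any two of which meet at most at a common endpoint, together with periodic conductances $c_e>0$. A \emph{potential of slope $\xi$} is a function on the vertices with $\phi(v+z)=\phi(v)+\xi\cdot z$ for $z\in\Z^n$. The \emph{energy} and the \emph{volume} of the network are
\[
F(\xi)=\min_{\phi\text{ of slope }\xi}\ \sum_ec_e|\phi(e^+)-\phi(e^-)|^p,\qquad M=\sum_ec_e\ell_e^p .
\]
Here $\ell_e$ is the length of $e$, and the sums run over one period.
\end{definition}

\begin{proposition}\label{prop:net}
Let $n\ge2$ and $M<1$. There are profiles $g_\delta$ such that $W^\lambda_{g_\delta}\to F$ as $\delta\to0$, uniformly in $\lambda\in[0,\infty]$.
\end{proposition}
\begin{proof}
Put $\varrho=\delta^{1/(n-1)}$. Let $T_e$ be the open right cylinder with axis $e$ whose cross section is an $(n-1)$-ball of measure $\delta c_e\ell_e^{p-1}$. Fix $K$ so large that, for small $\delta$, all radii are at most $K\varrho$ and the closures of two cylinders meet only within distance $2K\varrho$ of a common vertex. Let $B_v$ be the open ball of radius $4K\varrho$ about the vertex $v$, and let $D$ be the union of all cylinders and balls. The measure of $D$ in one period is at most $\delta M+O(\varrho^n)=\delta M+o(\delta)$.

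Given a potential $\phi$ of slope $\xi$, define $U=\phi(v)$ on $B_v$. On $T_e$ let $U$ be the continuous function of the axial coordinate that equals $\phi(e^\pm)$ within $5K\varrho$ of the end $e^\pm$ and is affine in between. Then $U-\xi\cdot y$ is periodic and Lipschitz on $\overline D$. Extend it to a periodic Lipschitz function on $\R^n$. The potentials form a finite-dimensional space, so the extension can be chosen linear in $\phi$. Fix a norm on that space, and choose $g_0\in(0,\delta^2)$ so small that $g_0\int_{\T^n}|\nabla U|^p\le\delta^2\|\phi\|^p$ for all $\phi$.

Define $g_\delta=H$ on one ball $B_v$ and its translates, $g_\delta=1$ on the rest of $D$, and $g_\delta=g_0$ outside $D$. Since $M<1$, we can choose $H\ge1$ so that $|Y^*|=\delta$. This function is a profile. Testing with the function $U$ of an optimal potential gives
\[
W^\infty_{g_\delta}(\xi)\le\sum_ec_e\Big(\frac{\ell_e}{\ell_e-10K\varrho}\Big)^{p-1}|\phi(e^+)-\phi(e^-)|^p+\delta\|\phi\|^p=F(\xi)+o(1).
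\]

It remains to bound $W^0_{g_\delta}$ from below. We slice at the heights $\tau\in(0,1)$. It is then enough to show that
\[
\mathcal J:=\delta^{-1}\int_{D/\Z^n}|\nabla u|^p\ge(1-o(1))F(\xi),
\]
uniformly over all $u$ with $u-\xi\cdot y\in W^{1,p}(D/\Z^n)$. Let $\phi(v)$ be the mean of $u$ on $B_v$. This is a potential of slope $\xi$. Let $T_e'$ be the part of $T_e$ at axial distance more than $2K\varrho$ from both ends. These sets are disjoint. Let $u_e^\pm$ be the mean of $u$ on the part of $T_e$ at axial distance between $2K\varrho$ and $3K\varrho$ from $e^\pm$. Integration along the axis and H\"older's inequality give
\[
c_e|u_e^+-u_e^-|^p\le\delta^{-1}\int_{T_e'}|\nabla u|^p .
\]
The set defining $u_e^\pm$ fills a fixed fraction of $B_{e^\pm}$. By Poincar\'e's inequality,
\[
|u_e^\pm-\phi(e^\pm)|^p\le C\varrho^{p-n}\delta\,\mathcal J=C\varrho^{p-1}\mathcal J .
\]
Minkowski's inequality yields $F(\xi)^{1/p}\le(1+C\varrho^{1/p'})\mathcal J^{1/p}$. We conclude by the monotonicity in $\lambda$.
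\end{proof}

We turn to the functions that appear in \eqref{rep1}. For $1<r\le2$, let $\cZ_r$ be the convex cone of all functions
\[
F(\xi)=\int_{S^1}|\theta\cdot\xi|^r\,d\mu(\theta),\qquad\xi\in\R^2,
\]
where $\mu$ is a finite nonnegative measure, which may be taken even. Since $|\theta_1|^r+|\theta_2|^r\ge1$,
\begin{equation}\label{mass}
\mu(S^1)\le F(1,0)+F(0,1).
\end{equation}
Hence $\cZ_r$ is closed under pointwise convergence. For $Z\in\R^d$ we have $|Z|^r=c\int_{S^{d-1}}|Z\cdot\vartheta|^r\,d\vartheta$. It follows that
\begin{equation}\label{sub}
\Big(\xi\mapsto\int|L\xi|^r\,dm\Big)\in\cZ_r\qquad\text{for every linear }L:\R^2\to L^r(m;\R^d).
\end{equation}

\begin{definition}
For $1<p<\infty$, let $\cW_p$ be the set of densities $W$ on $\R^2$ such that $W\in\cZ_p$ if $p\le2$, and $W^\circ\in\cZ_{p'}$ if $p>2$.
\end{definition}

A density that is a limit of elements of $\cW_p$ belongs to $\cW_p$.

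Let now $1<r<2$. We identify an even $r$-homogeneous function $F$ with the $\pi$-periodic function $F(t)=F(\cos t,\sin t)$, and write $\widehat F_k=\frac1\pi\int_0^\pi F(t)e^{-2ikt}dt$. After a rotation of the measure by a right angle, $F\in\cZ_r$ means that
\[
F(t)=\int_{\R/\pi\Z}|\sin(t-s)|^r\,d\mu(s),\qquad\mu\ge0 .
\]
Equivalently $\widehat F_k=\gamma_k(r)\widehat\mu_k$, where, by a classical integral,
\begin{equation}\label{gamma}
\gamma_k(\zeta)=\int_0^\pi(\sin t)^\zeta e^{-2ikt}dt=\frac{(-1)^k\,\pi\,\Gamma(\zeta+1)}{2^\zeta\,\Gamma(1+\frac\zeta2+k)\,\Gamma(1+\frac\zeta2-k)},\qquad \gamma_{k+1}(\zeta)=\frac{2k-\zeta}{2k+2+\zeta}\,\gamma_k(\zeta).
\end{equation}
The numbers $\gamma_k(r)$ do not vanish and are of order $|k|^{-1-r}$. So the even measure $\mu$ is unique. If $F$ is smooth on the circle, then
\[
\rho_F(s)=\sum_{k\in\Z}\frac{\widehat F_k}{\gamma_k(r)}\,e^{2iks}
\]
is a smooth real function, and $F\in\cZ_r$ if and only if $\rho_F\ge0$. The following lemma is a form of the known inversion formula for this transform; see \cite{Ko}.

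\begin{lemma}\label{lem:inv}
Let $1<r<2$. Let $h$ be smooth and $\pi$-periodic, with $h(t)=O(|t-s|^4)$ as $t\to s$. Then
\[
\rho_h(s)=\frac{r+1}{2\pi\tan(\pi r/2)}\int_0^\pi\frac{h(t)}{|\sin(t-s)|^{r+2}}\,dt .
\]
In particular, $h\ge0$ implies $\rho_h(s)\le0$.
\end{lemma}
\begin{proof}
We may take $s=0$. For $\operatorname{Re}\zeta>0$,
\[
\int_0^\pi(\sin t)^\zeta h(t)\,dt=\sum_k\widehat h_k\,\gamma_k(\zeta).
\]
The left side is holomorphic for $\operatorname{Re}\zeta>-5$. By \eqref{gamma}, the functions $\gamma_k=\gamma_{-k}$ are holomorphic off the negative integers and grow at most polynomially in $k$, locally uniformly in $\zeta$. Since $\widehat h_k$ decays rapidly, the identity extends to $\zeta=-r-2\in(-4,-3)$. The reflection formula for $\Gamma$ gives, for every $k$,
\[
\gamma_k(r)\,\gamma_k(-r-2)=4\,\Gamma(r+1)\,\Gamma(-r-1)\sin^2\frac{\pi r}2=\frac{2\pi\tan(\pi r/2)}{r+1}.
\]
This proves the formula. The constant is negative because $1<r<2$.
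\end{proof}

\section{The singular case: $1<p\le2$.}\label{sec:sing}

We first prove that, in two variables, minimization over a linear space of fields preserves the class $\cZ_r$.

\begin{theorem}\label{thm:quot}
Let $1<r\le2$. Let $X$ be a normed space such that $\xi\mapsto\|L\xi\|^r$ belongs to $\cZ_r$ for every linear map $L:\R^2\to X$. Then, for every such $L$ and every linear subspace $N\subset X$, the function
\[
F(\xi)=\inf_{Z\in N}\|L\xi+Z\|^r
\]
belongs to $\cZ_r$. In particular, every relaxed $r$-energy on $\R^2$ belongs to $\cZ_r$.
\end{theorem}
\begin{proof}
The last assertion follows from the first and \eqref{sub}. If $r=2$, the hypothesis is the parallelogram law, and $F$ is a nonnegative quadratic form. So let $1<r<2$.

\emph{Step 1: reduction to finite dimension.} Choose increasing finite-dimensional subspaces $N_j\subset N$ whose union contains a minimizing sequence for each $\xi\in\mathbb Q^2$. The corresponding functions $F_j$ converge to $F$ on $\mathbb Q^2$. They converge everywhere, because the seminorms $F_j^{1/r}$ are all bounded by $\|L\xi\|$. As $\cZ_r$ is closed, we may assume that $\dim N<\infty$.

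Identify $\R^2\times N$ with $\R^d$, and put $G_0(\xi,Z)=\|L\xi+Z\|^r$. This function is convex, even and $r$-homogeneous, and
\begin{equation}\label{planes}
G_0\circ P\in\cZ_r\qquad\text{for every linear }P:\R^2\to\R^d .
\end{equation}

\emph{Step 2: smoothing.} Let $\chi$ be a smooth probability density on the $d\times d$ matrices, supported where $|A-I|\le\eta^2$. Define
\[
G(v)=\int G_0(Av)\chi(A)\,dA+\eta|v|^r .
\]
For small $\eta$ we have $G_0\le G\le G_0+2\eta|\cdot|^r$. Hence $\min_ZG(\xi,Z)\to F(\xi)$ as $\eta\to0$, and it suffices to treat $G$.

The function $G$ is even and $r$-homogeneous. It satisfies \eqref{planes}, by \eqref{sub} and because $\cZ_r$ is a closed convex cone. It is smooth away from the origin. Indeed, for $v_0\neq0$ and $B$ near $I$,
\[
\int G_0(ABv_0)\chi(A)\,dA=|\det B|^{-d}\int G_0(Av_0)\chi(AB^{-1})\,dA
\]
is smooth in $B$, and $B\mapsto Bv_0$ is a submersion. Finally, $D^2G>0$ away from the origin, thanks to the term $\eta|v|^r$. From now on $F(\xi)=\min_ZG(\xi,Z)$.

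\emph{Step 3: contact of order four.} The minimizer $Z(\xi)$ is unique, odd and homogeneous of degree one. By the implicit function theorem it is smooth for $\xi\ne0$, and so is $F$. Fix $s$, put $\xi_s=(\cos s,\sin s)$, and define the linear map
\[
P\xi=\big(\xi,\,DZ(\xi_s)\,\xi\big).
\]
Euler's identity gives $DZ(\xi_s)\xi_s=Z(\xi_s)$. Therefore
\[
DZ(\xi_s)\,\xi-Z(\xi)=O(|\xi-\xi_s|^2).
\]
Consider
\[
h(\xi)=G(P\xi)-F(\xi)=G\big(\xi,DZ(\xi_s)\xi\big)-G\big(\xi,Z(\xi)\big).
\]
This function is even, $r$-homogeneous and, since $P$ is injective, smooth on the circle. By minimality $h\ge0$. The derivative of $G$ with respect to $Z$ vanishes at $(\xi,Z(\xi))$, so Taylor's formula gives $h(\xi)=O(|\xi-\xi_s|^4)$.

Lemma \ref{lem:inv} yields $\rho_h(s)\le0$, while \eqref{planes} for $G$ yields $\rho_{G\circ P}\ge0$. Thus
\[
\rho_F(s)=\rho_{G\circ P}(s)-\rho_h(s)\ge0 .
\]
Since $s$ was arbitrary, $F\in\cZ_r$.
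\end{proof}

We can now describe the effective densities of thin plates.

\begin{theorem}\label{thm:sing}
Let $n=2$ and $1<p\le2$.
\begin{enumerate}
\item[(a)] For every profile $g$ and every $\lambda\in[0,\infty]$ there is an even nonnegative measure $\mu$, unique if $p<2$, such that
\[
W_g^\lambda(\xi)=\int_{S^1}|\theta\cdot\xi|^p\,d\mu(\theta).
\]
\item[(b)] Let $W(\xi)=\int_{S^1}|\theta\cdot\xi|^pd\mu(\theta)$ with $\mu\ge0$ and $\mu(S^1)\le1$. Then there are profiles $g_j$ such that $W^\lambda_{g_j}\to W$ for every $\lambda\in[0,\infty]$. This applies to every $W\in\cW_p$ with $W(\xi)\le\frac12|\xi|^p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Theorem \ref{thm:quot}, since $W_g^\lambda$ is a relaxed $p$-energy.

For (b), weak approximation of $\mu$ and a diagonal argument reduce the problem to
\[
\mu=\sum_{i=1}^I\mu_i\delta_{\theta_i},\qquad\theta_i=b_i/|b_i|,\qquad\mu_i>0,\qquad\sum_i\mu_i<1 ,
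\]
where $I\ge2$ and the $b_i\in\Z^2$ are primitive and pairwise nonparallel. The lines $\Z^2+\R b_i$ project onto one closed curve of length $|b_i|$ in $\T^2$. Cut all these lines at their crossing points. Give an edge of the $i$-th family the conductance $c_e=\mu_i\ell_e^{1-p}/|b_i|$.

Along the $i$-th closed curve, a potential of slope $\xi$ increases by $\xi\cdot b_i$. By Jensen's inequality this family contributes at least $\mu_i|\theta_i\cdot\xi|^p$ to the energy, with equality for $\phi(v)=\xi\cdot v$. So the network has energy $W$. Its volume is $\sum\mu_i<1$, and Proposition \ref{prop:net} applies. The last assertion follows from \eqref{mass}.
\end{proof}

The theorem gives optimal bounds on the anisotropy that roughness can create.

\begin{corollary}
Let $n=2$ and $1<p<2$. The Fourier coefficients of $W=W_g^\lambda$ on the circle satisfy
\[
|\widehat W_k|\le\widehat W_0\prod_{j=0}^{k-1}\frac{|2j-p|}{2j+2+p},\qquad k\ge1 .
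\]
None of these constants can be improved, in any of the three regimes.
\end{corollary}
\begin{proof}
We have $\widehat W_k=\gamma_k(p)\widehat\mu_k$ and $|\widehat\mu_k|\le\widehat\mu_0$, with equality for a Dirac mass. Apply \eqref{gamma} and Theorem \ref{thm:sing}(b).
\end{proof}

\begin{remark}
By Herglotz's theorem, for $1<p<2$ a density $W$ belongs to $\cW_p$ exactly when the sequence $(\widehat W_k/\gamma_k(p))_{k\in\Z}$ is positive definite.
\end{remark}

\section{The degenerate case: $p>2$.}\label{sec:deg}

The representation now follows by duality. Its converse needs a different network, dual to an arrangement of lines.

\begin{theorem}\label{thm:deg}
Let $n=2$ and $p>2$.
\begin{enumerate}
\item[(a)] For every profile $g$ and every $\lambda\in[0,\infty]$ there is a unique even nonnegative measure $\nu$ such that
\[
(W_g^\lambda)^\circ(\sigma)=\int_{S^1}|\theta\cdot\sigma|^{p'}d\nu(\theta).
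\]
The limit equation is then \eqref{rep2}. More generally, every density on $\R^2$ that is a relaxed $p$-energy belongs to $\cW_p$.
\item[(b)] If $W\in\cW_p$ and $W(\xi)\le2^{-p/2}|\xi|^p$, there are profiles $g_j$ such that $W_{g_j}^\lambda\to W$ for every $\lambda\in[0,\infty]$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:dual}, the dual density is a relaxed $p'$-energy, and $1<p'<2$. Theorem \ref{thm:quot} gives the representation. The relations $\sigma=\frac1p\nabla W(\xi)$ and $\xi=\frac1{p'}\nabla W^\circ(\sigma)$ are inverse to each other, which gives \eqref{rep2}.

For (b), approximation allows us to assume that $W<2^{-p/2}$ on $S^1$ and that
\[
W^\circ(\sigma)=\sum_{i=1}^I\nu_i|\theta_i\cdot\sigma|^{p'},\qquad \nu_i>0,
\]
with $\theta_i=b_i/|b_i|$ as in the proof of Theorem \ref{thm:sing}.

\emph{Step 1: the graph.} The lines $\{b_i\cdot x\in\Z\}$ cut the plane into bounded convex polygons. Those of the $i$-th family have total length $|b_i|$ in one period. For a polygon $Q$, let $k_i(Q)$ be the integer part of $b_i\cdot x$ in its interior, and put $d_i=\nu_i/|b_i|$.

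The vertices of the graph are the polygons. Two polygons with a common side $S$, lying on a line of the $i$-th family, are joined by an edge of conductance $c_S=|S|\,d_i^{1-p}$. For $t=(t_1,\dots,t_I)$ set
\[
\phi_t(Q)=\sum_id_i\,t_i\,k_i(Q).
\]
This function jumps by $\pm d_it_i$ across the sides of the $i$-th family. Hence
\begin{equation}\label{phit}
\phi_t(Q+z)=\phi_t(Q)+\sum_i\nu_it_i\,(\theta_i\cdot z),\qquad \sum_Sc_S\,|\text{jump of $\phi_t$ across }S|^p=\sum_i\nu_i|t_i|^p .
\end{equation}
The same identities hold when the $t_i$ are vectors.

\emph{Step 2: its energy.} Given $\xi$, let $\sigma$ attain the maximum in \eqref{young}, and put $t_i=|\theta_i\cdot\sigma|^{p'-2}\theta_i\cdot\sigma$. Then
\begin{equation}\label{opt}
\sum_i\nu_it_i\theta_i=\xi,\qquad\sum_i\nu_i|t_i|^p=W^\circ(\sigma)=W(\xi).
\end{equation}
So $\phi_t$ is a potential of slope $\xi$. Its current through a side $S$ of the $i$-th family is
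\[
c_S|d_it_i|^{p-2}d_it_i=|S|\,\theta_i\cdot\sigma ,
\]
which is the flux of the constant field $\sigma$. These fluxes add up to zero around every polygon. Thus $\phi_t$ solves the Euler equation of the convex minimum problem, and the graph has energy $W$.

\emph{Step 3: a drawing of small volume.} Choose $X_1,\dots,X_I\in\R^2$ that minimize
\[
M=\sum_i\nu_i|X_i|^p\qquad\text{subject to}\qquad\sum_i\nu_iX_i\otimes\theta_i=\mathrm{Id}.
\]
One competitor has as its two coordinates the numbers $t_i$ of \eqref{opt} for $\xi=(1,0)$ and $\xi=(0,1)$. Therefore
\[
M\le2^{p/2-1}\big(W(1,0)+W(0,1)\big)<1 .
\]
The Lagrange condition is $|X_i|^{p-2}X_i=\Lambda\theta_i$ for some matrix $\Lambda$. The constraint forces $\Lambda$ to be invertible. So $X_i=\kappa_i\Lambda\theta_i$ with $\kappa_i>0$.

Place the vertex $Q$ at the point $\phi_X(Q)\in\R^2$ and draw the edges as segments. By \eqref{phit}, the drawing is $\Z^2$-invariant and has volume $M$. To see that the edges do not cross, let $\psi$ be a primitive of the integer part function, and set
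\[
\Psi(x)=\sum_i\frac{d_i\kappa_i}{|b_i|}\,\psi(b_i\cdot x).
\]
This function is convex and superlinear, and its maximal domains of affinity are the polygons. On $Q$ we have $\Lambda\nabla\Psi=\phi_X(Q)$. The edge dual to $S$ is $\Lambda\,\partial\Psi(x)$, for $x$ in the relative interior of $S$. The subdifferentials of $\Psi$ are the faces of the polygonal subdivision into domains of affinity of its Legendre transform. Hence distinct polygons give distinct vertices, and two edges meet at most at a common endpoint. (This drawing is de Bruijn's multigrid construction \cite{dB}.)

We have obtained a network with energy $W$ and volume less than one. Proposition \ref{prop:net} concludes the proof.
\end{proof}

Subspaces of quotients of $L^p$ form the class studied by Kwapie\'n \cite{Kw}. Theorems \ref{thm:quot} and \ref{thm:deg}(a) identify its two-dimensional members.

\begin{corollary}
A two-dimensional subspace of a quotient of an $L^p$ space is isometric to a subspace of an $L^p$ space if $1<p\le2$. It is isometric to a quotient of an $L^p$ space if $2\le p<\infty$.
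\end{corollary}

\begin{remark}
The change of form at $p=2$ cannot be avoided. For $p=4$, the functions \eqref{rep1} are quartic polynomials and depend on five parameters. By the uniqueness of $\nu$, the class $\cW_4$ is infinite-dimensional.
\end{remark}

\begin{remark}
Parts (a) of Theorems \ref{thm:sing} and \ref{thm:deg} use only the form \eqref{relaxed}. They hold for every effective density on $\R^2$ obtained by minimizing a $p$-th power over a linear space of fields. This includes the cell formulas for perforated plates, for thin domains of higher codimension and for stationary random media.
\end{remark}

\section{The non-periodic case}\label{sec:nonper}

Here $n=2$ and $1<p<\infty$. For $0<c<C$, let $\cF(c,C)$ be the set of functions $W(x,\xi)$ on $\omega\times\R^2$ that are measurable in $x$, are densities in $\xi$, and satisfy $c|\xi|^p\le W\le C|\xi|^p$. We identify $W$ with the functional $\int_\omega W(x,\nabla u)$ on $L^p(\omega)$, equal to $+\infty$ outside $W^{1,p}(\omega)$. The functional determines $W$ almost everywhere, as one sees by testing with $\varphi(x)\operatorname{dist}(\xi\cdot x,j^{-1}\Z)$ and letting $j\to\infty$.

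We use three standard facts; see \cite[Chapters 5, 10, 20, 21 and 24]{DM}.
\begin{enumerate}
\item[($\Gamma1$)] $\Gamma$-convergence makes $\cF(c,C)$ a compact metrizable space. It passes to squares contained in $\omega$, and implies convergence of the minimum values of Dirichlet problems on them.
\item[($\Gamma2$)] If $W_j(x,\cdot)\to W(x,\cdot)$ for almost every $x$, with all functions in $\cF(c,C)$, then $W_j$ $\Gamma$-converges to $W$.
\item[($\Gamma3$)] If $a$ is periodic and bounded between positive constants, then $a(jx)|\xi|^p$ $\Gamma$-converges to the homogenized density $\min_\phi\int_{\T^2}a|\xi+\nabla\phi|^p$.
\end{enumerate}

Call $W$ \emph{attainable} if it is the $\Gamma$-limit of a sequence $a_j(x)|\xi|^p$, with the $a_j$ bounded between two positive constants independent of $j$. The next theorem is a planar counterpart, for every $p$, of the result of Marino and Spagnolo \cite{MS}.

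\begin{theorem}\label{thm:nonper}
Let $W\in\cF(c,C)$.
\begin{enumerate}
\item[(a)] If $W$ is attainable, then $W(x,\cdot)\in\cW_p$ for almost every $x$.
\item[(b)] If $W(x,\cdot)\in\cW_p$ for almost every $x$, then for each $\eta>0$ there is an attainable $W_\eta$ with $|W_\eta(x,\xi)-W(x,\xi)|\le\eta|\xi|^p$ for almost every $x$ and all $\xi$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) For a square $Q\subset\omega$, put
\[
W_Q(\xi)=\min_{\phi\in W_0^{1,p}(Q)}\frac1{|Q|}\int_QW(x,\xi+\nabla\phi)\,dx .
\]
By ($\Gamma1$), this density is the limit of the corresponding minima for $a_j|\xi|^p$. Those are relaxed $p$-energies, so they belong to $\cW_p$ by Theorems \ref{thm:quot} and \ref{thm:deg}(a). Hence $W_Q\in\cW_p$. By \eqref{young} and the choice $\phi=0$,
\[
p\,\sigma\cdot\xi-\frac{p-1}{|Q|}\int_QW^\circ(x,\sigma)\,dx\le W_Q(\xi)\le\frac1{|Q|}\int_QW(x,\xi)\,dx .
\]
Let $x_0$ be a Lebesgue point of $W(\cdot,\xi)$ and $W^\circ(\cdot,\sigma)$ for all rational $\xi$ and $\sigma$. As $Q$ shrinks to $x_0$ we get $W_Q\to W(x_0,\cdot)$. Thus $W(x_0,\cdot)\in\cW_p$.

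(b) For a profile $g$ and $t>0$, the homogenized density of $a=tg/|Y^*|$ is $tW_g^\infty$. By Theorems \ref{thm:sing}(b) and \ref{thm:deg}(b), such densities are dense in $\cW_p$. The set $\{V\in\cW_p:c\le V\le C\text{ on }S^1\}$ is compact. So there are finitely many periodic weights $a^{(l)}$, with homogenized densities $V_l$, and a measurable index $l(x)$, such that
\[
|V_{l(x)}(\xi)-W(x,\xi)|\le\eta|\xi|^p .
\]
Put $W_\eta(x,\cdot)=V_{l(x)}$. Let $c'$ and $C'$ be common bounds for the weights $a^{(l)}$.

If the index is constant on the squares of a grid, then $a^{(l(x))}(jx)|\xi|^p$ $\Gamma$-converges to $W_\eta$, by ($\Gamma1$) and ($\Gamma3$). A measurable index is an almost everywhere limit of such indices. By ($\Gamma2$) and the metrizability of $\cF(c',C')$, a diagonal sequence of weights, bounded between $c'$ and $C'$, has $\Gamma$-limit $W_\eta$.
\end{proof}

\section{The three-dimensional base: $n=3$.}\label{sec:3d}

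We finish by showing that the restriction to $n=2$ is necessary.

\begin{theorem}\label{thm:3d}
Let $n=3$, $p\ne2$ and $r=\min\{p,p'\}$. There is a profile $g$ such that, for every $\lambda\in[0,\infty]$, the function $W_g^\lambda$ (if $p<2$) or its dual (if $p>2$) is not of the form $\int_{S^2}|\theta\cdot\xi|^rd\mu(\theta)$ with $\mu\ge0$.
\end{theorem}
\begin{proof}
Define
\[
F_0(\xi)=\min_{y\in\R}\Big(|y|^r+\sum_{i=1}^3|\xi_i-y|^r\Big).
\]
If $p<2$, this is the energy of the network with unit conductances that joins $(\frac14,\frac14,\frac14)$ to the origin and to the three coordinate vectors, repeated periodically. If $p>2$, consider the network on $\Z^3$ with unit conductances and edges along the three coordinate vectors and $(1,1,1)$. Its energy is $\sum_i|\xi_i|^p+|\xi_1+\xi_2+\xi_3|^p$, whose dual is $F_0$ by Lemma \ref{lem:dual}.

Multiplying the conductances by a small constant makes the volume less than one. The functions of the stated form make up a closed cone. By Proposition \ref{prop:net}, it is therefore enough to prove that $F_0$ is not in this cone.

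Regard $F_0$ as the function $\min_y\sum_{i=0}^3|\xi_i-y|^r$ on $\R^4$, with basis $e_0,\dots,e_3$. Suppose that $F_0(\xi)=\int|\theta\cdot\xi|^rd\mu(\theta)$, where $\mu\ge0$ is carried by unit vectors with $\sum\theta_i=0$. For $\{i,j,k,l\}=\{0,1,2,3\}$, put $v=e_i-e_j$ and $w=e_k-e_l$. By symmetry, $F_0(v)=F_0(w)=2$ and $F_0(v\pm w)=4$. For real numbers $s$ and $t$,
\[
|s+t|^r+|s-t|^r\le2(s^2+t^2)^{r/2}\le2|s|^r+2|t|^r ,
\]
and the last inequality is strict unless $st=0$. With $s=\theta\cdot v$ and $t=\theta\cdot w$, both ends have integral $8$. Hence $(\theta_i-\theta_j)(\theta_k-\theta_l)=0$ for $\mu$-almost every $\theta$, for each of the three pairings of the indices.

It follows that three coordinates of $\theta$ coincide. So $F_0(\xi)=\sum_ic_i|\xi_i-\bar\xi|^r$ for some constants $c_i$, where $\bar\xi$ is the mean of the four coordinates. Evaluating at $e_i-e_j$ gives $c_i+c_j=2$, so all $c_i$ equal $1$. The mean is then always the minimizing $y$. For $\xi=e_0$ this requires $(3/4)^{r-1}=3\,(1/4)^{r-1}$, that is, $r=2$. This is a contradiction.
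\end{proof}

\begin{remark}
Part of the structure survives for every $n$. If $p\le2$, Theorem \ref{thm:quot} shows that the restriction of $W_g^\lambda$ to each two-dimensional subspace of $\R^n$ has the form \eqref{rep1}. If $p>2$, the same is true of the dual density, with exponent $p'$.
\end{remark}

\end{document}
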